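\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cS}{\mathscr S}
\newcommand{\cX}{\mathscr X}
\newcommand{\cV}{\mathscr V}
\newcommand{\cD}{\mathscr D^r_q}
\newcommand{\cM}{\mathcal M}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}

\title{A short proof of global existence\\ for the Doi--Edwards polymer model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Doi--Edwards model for polymer melts couples the Navier--Stokes equations to an integral constitutive law whose memory kernel is itself an unknown. We give a short proof of Chupin's theorem that, in two dimensions, this model has a unique global strong solution for periodic data of any size.

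The stress is written as an expectation over a one-dimensional diffusion, and every estimate on it comes from comparing two fluid particles. The main one says that, if the velocity gradient is at most $N$, the distance between two particles grows by a factor at most $C\sqrt N$ in time $1/N$.
\end{abstract}

\noindent{\bf Key words.} Doi--Edwards model, viscoelastic flow, global existence, coupling of diffusions.

\noindent{\bf AMS subject classifications.} 35A01, 35Q35, 60H30, 76A10, 76D05.

\section{Introduction}

A polymer melt remembers its past deformations. The tube theory of Doi and Edwards \cite{DE}, built on de Gennes' idea of reptation, describes this memory by the probability that a segment of the tube around a chain has survived for a given time. That probability solves a drift--diffusion equation along the chain, and the drift depends on the very orientation tensor that one wants to compute.

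For a prescribed flow, the configurational equation of the theory was studied by Ciuperca, Heibig and Palade \cite{CHP}. For a prescribed memory kernel, Chupin \cite{C14} proved global existence in two dimensions. His proof uses a logarithmic bound on the velocity gradient under a bounded stress, of a type going back to \cite{CheM,CFTZ,CM}. The full model was treated by Chupin in \cite{C17}. Luo and Yin \cite{LY} then obtained local solutions, and global ones under a smallness condition, for a reformulation in the whole space. Our purpose is a simpler proof of the main result of \cite{C17}, stated precisely in Theorem~\ref{th:global}. We know of no proof of it other than the original one.

\begin{theorem}
In two dimensions, the periodic Doi--Edwards model has a unique strong solution on every bounded time interval, whatever the size of the data.
\end{theorem}

Let $Y$ measure the gradient of the stress and let $N=\|\nabla v\|_{L^\infty}$. As the stress is bounded, $N\le C\log Y$. The direct estimate of the kernel lets $\log Y$ grow at the rate $N^2$, which does not exclude blow-up. In \cite{C17} this is addressed by a nonlinear change of unknown, designed to put a small constant in front of $N^2$.\footnote{We refer to the arXiv version, in which we could not confirm this step. With the choice $\xi_0=(k\xi_2)^{-k-1}$ of its Section~7.4, the coefficient $(k\xi_0\xi_2^{k-1})^{-1}$ equals $k^k\xi_2^2$, whereas $\xi_2^2/k$ is used. No result of \cite{C17} is used below.} We show instead that the rate is at most $CN\log N$, which is enough. The idea is to compare two chains at points that correspond under retraction, rather than at equal arc length. This is Proposition~\ref{prop:key}, the only delicate step. We never estimate $\nabla\partial_TK$, the gradient of the memory, on which most of the work of \cite{C17} is spent. A single elementary comparison (Lemma~\ref{lem:basic}) gives local existence, uniqueness and spatial regularity.

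Several ideas are borrowed. Reading the kernel as a survival probability is the physical basis of the model \cite{DE}. Forcing two diffusions to meet by an extra drift is the coupling by change of measure of Arnaudon, Thalmaier and Wang \cite{ATW}. Measuring Sobolev regularity on pairs of points is due to Haj\l asz \cite{H}, and was applied to flows by Crippa and De Lellis \cite{CD}. Removing a displacement before comparing two solutions is in the spirit of Alinhac's good unknown \cite{A}.

Section~\ref{sec:model} recalls the model and Section~\ref{sec:results} states the results. Section~\ref{sec:prelim} solves the constitutive law along one trajectory. Local existence, uniqueness and global existence are proved in Sections~\ref{sec:local}, \ref{sec:unique} and~\ref{sec:global}.

\section{Governing equations}\label{sec:model}

\subsection{Conservation laws and constitutive equation}

The variables are the time $t$, the position $x$ in the torus $\T$ of dimension $d\in\{2,3\}$, the age $T\ge0$ and the arc length $s\in I=(-\frac12,\frac12)$. The velocity $v(t,x)$, the deformation $G(t,T,x)$ and the kernel $K(t,T,x,s)$ satisfy
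\begin{subequations}\label{sys}
\begin{align}
&\partial_tv+v\cdot\nabla v+\nabla p-\nu\Delta v=\dv\sigma,\qquad \dv v=0,\qquad \sigma=\alpha\int_IS\dd s,\label{eq:v}\\
&S=-\int_0^\infty\partial_TK\,\cS(G)\dd T,\label{eq:S}\\
&(\partial_t+v\cdot\nabla+\partial_T)G=G\,\nabla v,\label{eq:G}\\
&(\partial_t+v\cdot\nabla+\partial_T)K+g\,\partial_sK-\partial_s^2K=0,\qquad g=\nabla v:\int_0^sS\dd s'.\label{eq:K}
\end{align}
\end{subequations}
With $\langle\cdot\rangle$ the average over unit vectors $u$,
\[
\cS(G)=\frac1{\langle|Gu|\rangle}\Big\langle\frac{Gu\otimes Gu}{|Gu|}\Big\rangle-\frac1d\Id .
\]
This is the dimensionless system of \cite{C17} with time measured in units of the Weissenberg number $\mathrm{We}$. If $\mathrm{Re}$ is the Reynolds number and $\omega\in(0,1)$ the viscosity ratio, then $\nu=(1-\omega)\mathrm{We}/\mathrm{Re}$ and $\alpha=\omega\mathrm{We}^2/\mathrm{Re}$. Both are arbitrary positive constants here.

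\subsection{Boundary and initial conditions}

We impose
\begin{equation}\label{bc}
G|_{T=0}=\Id,\qquad K|_{T=0}=1,\qquad K|_{s=\pm1/2}=0,\qquad (v,G,K)|_{t=0}=(v_0,G_0,K_0).
\end{equation}

\section{Mathematical framework, assumptions and main results}\label{sec:results}

\subsection{Notations}

Matrices carry the Frobenius norm, and $\nabla$ acts on $x$. We fix $2<r<\infty$ and $d<q<\infty$. Let $\cD$ be the space of divergence-free fields in $B^{2-2/r}_{q,r}(\T)$, and $\cX_t$ the space of divergence-free fields on $[0,t]\times\T$ with finite norm
\[
\|v\|_{\cX_t}=\|v\|_{L^r(0,t;W^{2,q})}+\|\partial_tv\|_{L^r(0,t;L^q)}+\sup_{\tau\le t}\|v(\tau)\|_{\cD}.
\]
We have $\cD\subset W^{1,q}\subset L^\infty$ and $\cX_t\subset L^2(0,t;W^{1,\infty})$. If $d=2$ and $\frac1r+\frac1q<\frac12$, then $\cD\subset W^{1,\infty}$. We also set $\cV_t=L^\infty(0,t;L^2)\cap L^2(0,t;H^1)$.

A \emph{solution} on $[0,t^\star]$ is a triple satisfying \eqref{sys}--\eqref{bc} in the weak sense, with
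\[
v\in L^\infty_tL^2_x\cap L^2_tW^{1,\infty}_x,\qquad G\in L^2_tL^\infty_{T,x},\qquad K\in L^\infty,\qquad \partial_TK\in L^\infty_{t,x,s}L^1_T,
\]
and with $\partial_sK$ square integrable on bounded sets. The pressure is recovered from $v$ and $\sigma$ as usual.

\subsection{Assumptions}

Throughout, the data satisfy the following.
\begin{itemize}
\item[(H1)] $v_0\in\cD$.
\item[(H2)] $G_0\in L^\infty_TW^{1,q}_x$, $\partial_TG_0\in L^\infty_TL^q_x$, $G_0|_{T=0}=\Id$ and $\det G_0\ge\gamma>0$.
\item[(H3)] $K_0=1-\int_0^Tm_0$, where $\nabla m_0\in L^1_TL^q_{x,s}$ and $|m_0(T,x,s)|\le\bar m(T,s)$ for some $\bar m\in L^\infty_sL^1_T$.
\end{itemize}
The values at $T=0$ are those required by \eqref{bc}. In \cite{C17} it is assumed that $0\le m_0\le Ce^{-\mu T}$, that $e^{\mu T/2}\nabla m_0\in L^2_TL^q_{x,s}$ for some $\mu>0$, and that $\partial_sK_0\in L^\infty_TL^2_{x,s}$. These conditions imply (H3). Assumption (H3) also admits the kernel of a fluid at rest, for which $m_0$ is unbounded.

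\subsection{Main results}

\begin{theorem}[local existence]\label{th:local}
There are $t^\star>0$ and a solution on $[0,t^\star]$ such that
\begin{equation}\label{reg}
v\in\cX_{t^\star},\quad \nabla S\in L^\infty_tL^q_{x,s},\quad G\in L^\infty_{t,T}W^{1,q}_x,\quad \partial_tG,\,\partial_TG\in L^\infty_{t,T}L^q_x,\quad \nabla K\in L^\infty_{t,T}L^q_{x,s}.
\end{equation}
The solution is strong: every term of \eqref{sys} is a locally integrable function for $t,T>0$. If $m_0\ge0$, then $-\partial_TK\ge0$.
\end{theorem}

\begin{theorem}[uniqueness]\label{th:unique}
A solution on $[0,t^\star]$ with $v\in\cX_{t^\star}$ coincides with every solution that has the same data.
\end{theorem}

\begin{theorem}[global existence in 2D]\label{th:global}
Let $d=2$ and $\frac1r+\frac1q<\frac12$. For every $t^\star>0$ there is a unique solution on $[0,t^\star]$. It has all the properties listed in Theorem~\ref{th:local}, and
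\[
\|\nabla^2v\|_{L^r_tL^q_x}+\|\nabla v\|_{L^\infty_{t,x}}+\|\nabla S\|_{L^\infty_tL^q_{x,s}}+\|S\|_{L^\infty_{t,x,s}}\le C .
\]
The constant depends only on $t^\star$, the parameters and the bounds in {\rm(H1)--(H3)}, and stays bounded when $t^\star$ does.
\end{theorem}

Theorem~\ref{th:global} contains \cite[Theorem 3.3]{C17}, where $\nabla S$ is bounded in $L^r_tL^q_{x,s}$.

\begin{remark}
The two boundary conditions on $K$ disagree at $T=0$, $s=\pm\frac12$, as noted in \cite{LY}. Consequently no solution has $\partial_TK\in L^\infty$: this would give $K\ge\frac12$ for small $T$, contradicting $K|_{s=\pm1/2}=0$. The local theorem of \cite{C17} lists this bound and others on the derivatives of $K$. We do not claim them, and they are not part of the global statement. We keep \eqref{bc} exactly as written.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Bounds for the function $\cS$}

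The map $z\mapsto z\otimes z/|z|$ is Lipschitz on $\R^d$, and $G\mapsto\langle|Gu|\rangle$ is a norm. Hence, for nonzero $G$ and $H$,
\begin{equation}\label{Sbounds}
|\cS(G)|\le C,\qquad |\cS(G)-\cS(H)|\le C\,\frac{|G-H|}{|G|},\qquad \cS(\Id)=0 .
\end{equation}
For invertible $F$ and $F'$ it follows that
\begin{equation}\label{SF}
|\cS(GF)-\cS(GF')|\le C|F^{-1}F'-\Id|,\qquad |\cS(GF)-\cS(HF)|\le C|F||F^{-1}|\frac{|G-H|}{|G|}.
\end{equation}

\subsection{Two classical facts}

The first is maximal regularity \cite{GS,Am}. For $t\le t^\star$, the Stokes problem with initial value $v_0\in\cD$ and force $f\in L^r(0,t;L^q)$ has a unique solution in $\cX_t$, and
\begin{equation}\label{maxreg}
\|v\|_{\cX_t}\le C(t^\star)\big(\|v_0\|_{\cD}+\|f\|_{L^r(0,t;L^q)}\big).
\end{equation}
The second concerns the Hardy--Littlewood maximal operator $\cM$, which is bounded on $L^q(\T)$. The continuous representative of $u\in W^{1,q}(\T)$ satisfies \cite{H}
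\begin{equation}\label{haj}
|u(x)-u(x')|\le C|x-x'|\big(\cM|\nabla u|(x)+\cM|\nabla u|(x')\big)\qquad\text{for all }x,x'.
\end{equation}

\subsection{The constitutive law for one particle}

We shall follow the orientation tensor that would be observed after a further instantaneous deformation $F$. Initially it is
\[
U_0(x)(s;F)=\int_0^\infty m_0(T,x,s)\,\cS\big(G_0(T,x)F\big)\dd T .
\]
Call \emph{state} a matrix-valued Borel function $U(s;F)$ on $I\times GL_d(\R)$ such that
\[
|U(s;F)|\le M,\qquad |U(s;F)-U(s;F')|\le M|F^{-1}F'-\Id| .
\]
By \eqref{SF} and (H3), we can fix $M$ so that $\cS(F)$ and every $U_0(x)$ are states. States are compared in the norm
\[
\|U\|_*=\sup_F\frac{\|U(\cdot;F)\|_{L^q(I)}}{|F||F^{-1}|}.
\]

A \emph{particle} consists of a matrix function $\kappa\in L^2(0,t^\star)$, which stands for the velocity gradient, and an initial state $U(0)$. Define $R(\tau,t)$ by $\partial_tR=R\,\kappa(t)$ and $R(\tau,\tau)=\Id$. Given a Borel function $S(t,s)$, bounded by $M$ and vanishing for $s\notin I$, put
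\[
g(t,s)=\kappa(t):\int_0^sS(t,s')\dd s',\qquad s\in\R .
\]
For fixed $t$, the \emph{backward diffusion} from $s$ is the solution $\xi=\xi^s$ of
\[
\mathrm d\xi_\theta=-g(t-\theta,\xi_\theta)\dd\theta+\sqrt2\dd B_\theta,\qquad \xi_0=s,\qquad 0\le\theta\le t,
\]
where $B$ is a Brownian motion. The drift is $M|\kappa|$-Lipschitz in $s$ and the noise is additive. Hence, for each path of $B$,
\begin{equation}\label{bilip}
e^{-ML}\le\frac{\xi^{s'}_\theta-\xi^s_\theta}{s'-s}\le e^{ML},\qquad L=\int_{t-\theta}^t|\kappa| .
\end{equation}

\begin{lemma}\label{lem:gir}
Let $\zeta$ solve the same equation as $\xi^s$ with an additional adapted drift $\eta$, where $\int\eta_\theta^2\dd\theta\le a^2$ almost surely. Then $|\E f(\zeta)-\E f(\xi^s)|\le a\sup|f|$ for every bounded Borel function $f$ of the path.
\end{lemma}

\begin{proof}
By Girsanov's theorem \cite[\S3.5]{KS}, $\zeta$ has the law of $\xi^s$ under the probability $Q$ with density $\exp(-\frac1{\sqrt2}\int\eta\dd B-\frac14\int\eta^2)$ with respect to the original probability $P$. The relative entropy $H(P|Q)=\frac14\E\int\eta^2$ is at most $a^2/4$. By Pinsker's inequality, $P-Q$ has total variation at most $\sqrt{2H(P|Q)}\le a$.
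\end{proof}

For a continuous path $z$, let $\theta_*=\theta_*(z)$ be the first time at which $z\notin I$. For $t_0\le t$ define the \emph{payoff}
\[
f^F_{t_0}(z)=\begin{cases}\cS\big(R(t-\theta_*,t)F\big)&\text{if }\theta_*\le t-t_0,\\ U\big(t_0,z_{t-t_0};R(t_0,t)F\big)&\text{otherwise.}\end{cases}
\]
The formula
\begin{equation}\label{rep}
U(t,s;F)=\E f^F_{t_0}(\xi^s)
\end{equation}
with $t_0=0$ defines $U(t)$. It then holds for every $t_0\le t$, by the Markov property and the identity $R(\tau,t)=R(\tau,t_0)R(t_0,t)$. Each $U(t)$ is a state, with the same $M$, because $(RF)^{-1}RF'=F^{-1}F'$. Also $U(t,s;\Id)=\cS(\Id)=0$ for $s\notin I$. The constitutive law will turn out to be
\begin{equation}\label{fix}
S(t,s)=U(t,s;\Id).
\end{equation}

Equation \eqref{fix} has exactly one solution. Indeed, by Lemma~\ref{lem:gir}, the right-hand sides produced by $S$ and $S'$ differ at time $t$ by at most $M\big(\int_0^t|\kappa|^2\|S-S'\|_{L^\infty(I)}^2\big)^{1/2}$, so Picard's iteration applies. From now on $S$, $g$ and $U$ refer to this solution.

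When two particles are compared, all their attributes carry an index $i\in\{1,2\}$, and we write $D(t)=\|U_1(t)-U_2(t)\|_*$.

\begin{lemma}\label{lem:basic}
Let $t_0\le t$ and $\varepsilon=D(t_0)+\int_{t_0}^t|\kappa_1-\kappa_2|$. Then
\begin{align}
\big\|\E|f^F_{1,t_0}-f^F_{2,t_0}|(\xi_2^s)\big\|_{L^q_s(I)}&\le C|F||F^{-1}|\,\varepsilon,\label{ba}\\
D(t)&\le C\big(\varepsilon+\|g_1-g_2\|_{L^2(t_0,t;L^\infty)}\big),\label{bb}
\end{align}
where $C$ depends only on $M$ and on a bound for $\int_{t_0}^t(|\kappa_1|+|\kappa_2|)$. With a constant depending also on $t^\star$ and on bounds for $\|\kappa_i\|_{L^2}$,
\begin{equation}\label{bc2}
D(t)+\|g_1-g_2\|_{L^2(0,t;L^\infty)}\le C\big(D(0)+\|\kappa_1-\kappa_2\|_{L^2(0,t)}\big).
\end{equation}
\end{lemma}

\begin{proof}
For $t_0\le\tau\le t$, the matrices $R_i(\tau,t)^{\pm1}$ are bounded and $|R_1^{-1}R_2-\Id|\le C\int_{t_0}^t|\kappa_1-\kappa_2|$. By the definition of a state,
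\[
|f^F_{1,t_0}-f^F_{2,t_0}|(z)\le C|F||F^{-1}|\int_{t_0}^t|\kappa_1-\kappa_2|+\mathbf 1_I(z_{t-t_0})\,|U_1-U_2|\big(t_0,z_{t-t_0};R_2(t_0,t)F\big).
\]
Take $z=\xi_2^s$ and change variables in the $L^q_s$ norm using \eqref{bilip}. This gives \eqref{ba}. Lemma~\ref{lem:gir} bounds $|\E f^F_{1,t_0}(\xi_1^s)-\E f^F_{1,t_0}(\xi_2^s)|$ by $M\|g_1-g_2\|_{L^2(t_0,t;L^\infty)}$, and \eqref{bb} follows. Finally,
\[
\|g_1-g_2\|_{L^\infty}\le M|\kappa_1-\kappa_2|+C|\kappa_1|D ,
\]
so Gronwall's lemma applied to the square of \eqref{bb} gives \eqref{bc2}.
\end{proof}

\subsection{The stress as a function of the velocity}

Let $v\in L^2(0,t^\star;W^{1,\infty})$ be divergence free, and let $X(\tau)=X(\tau;t,x)$ be its trajectory through $x$ at time $t$. The maps $x\mapsto X(\tau;t,x)$ are bi-Lipschitz and preserve measure. To the trajectory we attach the particle
\[
\kappa(\tau)=\nabla v(\tau,X(\tau)),\qquad U(0)=U_0(X(0)).
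\]
Denote its state at time $t$ by $U(t,x)$, and put $S[v]=U(\cdot\,;\Id)$ and $\sigma[v]=\alpha\int_IS[v]\dd s$. In particular $|S[v]|\le M$.

\begin{lemma}\label{lem:equiv}
For such a field $v$, equations \eqref{eq:S}--\eqref{eq:K}, with the conditions \eqref{bc} on $G$ and $K$, have exactly one solution in the class of Section~\ref{sec:results}. It satisfies $S=S[v]$ and
\begin{equation}\label{GK}
(G,K)=\begin{cases}\big(R(t-T,t),\ P(\theta_*>T)\big)&\text{if }T\le t,\\[2pt]
\big(G_0(T-t,X(0))R(0,t),\ \E[K_0(T-t,X(0),\xi^s_t)\mathbf 1_{\theta_*>t}]\big)&\text{if }T>t,\end{cases}
\end{equation}
where $\theta_*=\theta_*(\xi^s)$.
\end{lemma}

\begin{proof}
First let $S$ be any bounded function; it is bounded for every solution in our class. Along the characteristic $\tau\mapsto(\tau,T-t+\tau,X(\tau))$, which starts at $\tau_0=\max(0,t-T)$, equation \eqref{eq:G} is the linear equation defining $R$. Equation \eqref{eq:K} becomes
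\begin{equation}\label{1d}
\partial_\tau k+g\,\partial_sk=\partial_s^2k,\qquad k|_{s=\pm1/2}=0,
\end{equation}
with bounded initial value $k_0$, equal to $1$ or to $K_0(T-t,X(0),\cdot)$. This problem has a unique solution in $C_\tau L^2_s\cap L^2_\tau H^1_0$, namely $k(t,s)=\E[k_0(\xi^s_{t-\tau_0})\mathbf 1_{\theta_*>t-\tau_0}]$. For smooth $g$ and $k_0\in C_c^\infty(I)$, this is the Feynman--Kac formula. In general we approximate $g$ in $L^2_\tau L^\infty_s$ and $k_0$ in $L^2$. The left side converges by the energy estimate, and the right side by Lemma~\ref{lem:gir} and \eqref{bilip}. So the two linear equations are equivalent to \eqref{GK}.

By Girsanov's theorem, $\theta_*$ has a density on $(0,t]$, as the exit time of Brownian motion does. Since $K_0|_{T=0}=1$, the function $K$ in \eqref{GK} is continuous at $T=t$. Thus $-\partial_TK$ is that density for $T<t$, and equals $\E[m_0(T-t,X(0),\xi^s_t)\mathbf 1_{\theta_*>t}]$ for $T>t$. In particular it lies in $L^\infty_{t,x,s}L^1_T$, and it is nonnegative if $m_0$ is. By Fubini's theorem, the right side of \eqref{eq:S} equals $\E f_0^{\Id}(\xi^s)$. Hence \eqref{eq:S} is exactly \eqref{fix} along almost every trajectory.
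\end{proof}

It remains to solve \eqref{eq:v} with $\sigma=\sigma[v]$. We measure the spatial regularity of the stress by
\[
\Gamma(t)=\inf\big\{\|\varphi\|_{L^q(\T)}:\ \|U(t,x)-U(t,x')\|_*\le|x-x'|(\varphi(x)+\varphi(x'))\ \text{ for all }x,x'\big\}.
\]
Taking difference quotients gives
\begin{equation}\label{gradS}
\|\nabla S(t)\|_{L^q_{x,s}}+\|\nabla\sigma(t)\|_{L^q}\le C\,\Gamma(t).
\end{equation}
By \eqref{SF}, \eqref{haj} and the lower bound on $|G_0|$ implied by (H2), the function
\[
\varphi_0(x)=C\Big\|\int_0^\infty\big(\cM|\nabla m_0|+\bar m\,\cM|\nabla G_0|\big)\dd T\Big\|_{L^q(I)}
\]
is admissible at $t=0$. It lies in $L^q(\T)$ by Minkowski's inequality, so $\Gamma(0)<\infty$.

\begin{lemma}\label{lem:transfer}
Let $v\in\cX_t$ and $t_0\le t$. Suppose that any two trajectories satisfy $D(t)\le aD(t_0)+b\|\kappa_1-\kappa_2\|_{L^2(t_0,t)}$. Then
\[
\Gamma(t)\le C\exp\Big(\int_{t_0}^t\|\nabla v\|_{L^\infty}\Big)\big(a\,\Gamma(t_0)+b\,\|\nabla^2v\|_{L^2(t_0,t;L^q)}\big).
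\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be the exponential factor, so that $|X(\tau;t,x)-X(\tau;t,x')|\le\Lambda|x-x'|$ for $\tau\in[t_0,t]$. If $\varphi$ is admissible at time $t_0$, then by \eqref{haj} the function
\[
x\longmapsto\Lambda\Big(a\,\varphi(X(t_0;t,x))+Cb\,\big\|\cM|\nabla^2v|(\tau,X(\tau;t,x))\big\|_{L^2_\tau(t_0,t)}\Big)
\]
is admissible at time $t$. Take its $L^q$ norm, using Minkowski's inequality ($q\ge2$) and the invariance of the measure.
\end{proof}

Together with \eqref{bc2}, this shows that
\begin{equation}\label{crude}
\sup_{t\le t^\star}\Gamma(t)\ \text{ is bounded in terms of }\ t^\star,\ M,\ \Gamma(0)\ \text{ and }\ \|v\|_{\cX_{t^\star}}.
\end{equation}

\section{Proof of the local existence result}\label{sec:local}

Let $\Psi(v)$ be the solution of the Stokes problem with initial value $v_0$ and force $\dv(\sigma[v]-v\otimes v)$.

\begin{lemma}\label{lem:contr}
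Let $v_1\in\cX_{t^\star}$, and let $v_2\in L^\infty_tL^2_x\cap L^2_tW^{1,\infty}_x$ be divergence free. For $t\le t^\star$,
\[
\|\Psi(v_1)-\Psi(v_2)\|_{\cV_t}^2\le C\int_0^t\big(1+\|v_2(\tau)\|_{L^\infty}^2\big)\|v_1-v_2\|_{\cV_\tau}^2\dd\tau,
\]
where $C$ depends only on bounds for $t^\star$, $M$, $\Gamma(0)$, $\|v_1\|_{\cX_{t^\star}}$ and $\|\nabla v_2\|_{L^2_tL^\infty_x}$.
\end{lemma}

\begin{proof}
Put $u=v_1-v_2$, and let $X_i$ be the trajectory of $v_i$ through $(t,x)$. By Gronwall's lemma,
\[
\sup_{\tau\le t}|X_1-X_2|\le\lambda(x):=C\int_0^t|u(\tau,X_2(\tau))|\dd\tau .
\]
Write $\kappa_1-\kappa_2=\nabla v_1(X_1)-\nabla v_1(X_2)+\nabla u(X_2)$, and choose $\varphi_0$ admissible at time $0$ with $\|\varphi_0\|_{L^q}\le\Gamma(0)+1$. By \eqref{bc2} and \eqref{haj},
\[
|\sigma[v_1]-\sigma[v_2]|(t,x)\le C\|\nabla u(X_2)\|_{L^2(0,t)}+C\lambda(x)\sum_{i=1,2}\Big(\varphi_0(X_i(0))+\big\|\cM|\nabla^2v_1|(X_i)\big\|_{L^2(0,t)}\Big).
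\]
The sum is bounded in $L^q_x$. Since $q>d$, we have $H^1\subset L^{2q/(q-2)}$, so $\|\lambda\|_{L^{2q/(q-2)}}\le C\|u\|_{\cV_t}$. Therefore $\|(\sigma[v_1]-\sigma[v_2])(t)\|_{L^2}\le C\|u\|_{\cV_t}$. Also $\|v_1\otimes v_1-v_2\otimes v_2\|_{L^2}\le(C+\|v_2\|_{L^\infty})\|u\|_{L^2}$. The energy estimate for the Stokes problem concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Let $t^\star\le1$, let $C(1)$ be the constant in \eqref{maxreg}, and consider
\[
\mathscr B=\big\{v\in\cX_{t^\star}:\ v(0)=v_0,\ \|v\|_{\cX_{t^\star}}\le C(1)(\|v_0\|_{\cD}+1)\big\}.
\]
This set contains the unforced Stokes solution, and by weak compactness it is complete for the distance of $\cV_{t^\star}$. For $v\in\mathscr B$, the force $\dv\sigma[v]-v\cdot\nabla v$ is bounded in $L^\infty_tL^q_x$, by \eqref{gradS} and \eqref{crude}. Its norm in $L^r_tL^q_x$ is thus at most $C(t^\star)^{1/r}$. For small $t^\star$, the map $\Psi$ therefore sends $\mathscr B$ into itself, and it is a contraction by Lemma~\ref{lem:contr}. By Lemma~\ref{lem:equiv}, its fixed point yields a solution.

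The remaining properties hold on any interval on which $v\in\cX_{t^\star}$. The bound on $\nabla S$ is \eqref{gradS}--\eqref{crude}. The bounds on $G$ and $\partial_TG$ are read from \eqref{GK}, since $G$ is continuous at $T=t$ and $\|\nabla R\|_{L^q}\le C\int_0^t\|\nabla^2v\|_{L^q}$. The bound on $\partial_tG$ then follows from \eqref{eq:G}. By \eqref{GK} and Lemma~\ref{lem:gir}, the kernels at two points differ by at most $C\|g_1-g_2\|_{L^2_tL^\infty_s}$ plus, when $T>t$,
\[
\E\big[\mathbf 1_I(\xi^s_{2,t})\,|K_0(T-t,X_1(0),\xi^s_{2,t})-K_0(T-t,X_2(0),\xi^s_{2,t})|\big].
\]
As $\nabla K_0\in L^\infty_TL^q_{x,s}$, estimate \eqref{bc2} and the proof of Lemma~\ref{lem:transfer} give the bound on $\nabla K$. Finally, testing \eqref{1d} with $(\tau-\tau_0)\partial_s^2k$ shows that $\min(t,T)^{1/2}\partial_s^2K$ is square integrable on bounded sets. So every term of \eqref{eq:K} other than $\partial_tK$ is locally integrable for $t,T>0$, and hence so is $\partial_tK$.
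\end{proof}

\begin{remark}\label{rem:restart}
The fixed point uses the data only through $v_0$ and the states $U_0(x)$. Its lifespan depends only on $M$ and on a bound for $\|v_0\|_{\cD}+\Gamma(0)$. By \eqref{rep}, it can be restarted from $(v(t),U(t))$, with the same $M$. The solution can therefore be continued as long as $\|v\|_{\cX_t}+\Gamma(t)$ stays bounded.
\end{remark}

\section{Proof of the uniqueness result}\label{sec:unique}

By Lemma~\ref{lem:equiv}, the velocities $v_1\in\cX_{t^\star}$ and $v_2$ of two solutions are fixed points of $\Psi$. Since $\|v_2\|_{L^\infty}^2$ is integrable in time, Lemma~\ref{lem:contr} and Gronwall's lemma give $v_1=v_2$. By Lemma~\ref{lem:equiv} again, $G_1=G_2$ and $K_1=K_2$. This proves Theorem~\ref{th:unique}.\qed

\section{Global existence}\label{sec:global}

From now on $d=2$ and $\beta:=\frac12-\frac1q-\frac1r>0$. Fix $t^\star$, let $[0,t_{\max})$ be the maximal interval of existence, and consider times $t<\min(t^\star,t_{\max})$. Set
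\[
Y(t)=Y_0+\sup_{\tau\le t}\Gamma(\tau),
\]
which is finite by \eqref{crude}. The number $Y_0\ge e^4$ will be chosen at the end, and no constant $C$ depends on it.

\subsection{Bounds for the velocity field}

The next estimate is essentially known \cite{CFTZ,CM,C14}. We include a proof.

\begin{proposition}\label{prop:NS}
We have $\|\nabla v\|_{L^\infty((0,t)\times\T)}\le C\log Y(t)$ and $\|v\|_{\cX_t}\le CY(t)$.
\end{proposition}

\begin{proof}
Let $\mathbb P$ be the Leray projector and $\Sigma=\sigma-v\otimes v$. Then
\[
v(t)=e^{\nu t\Delta}v_0+\int_0^te^{\nu(t-\tau)\Delta}\mathbb P\dv\Sigma(\tau)\dd\tau .
\]
For $k=1,2$, the kernel of $\nabla^ke^{\nu t\Delta}\mathbb P$ on $\R^2$ is bounded by $C(\sqrt t+|x|)^{-2-k}$ \cite[Ch.~11]{LR}. By periodization,
\begin{equation}\label{oseen}
\|\nabla^ke^{\nu t\Delta}\mathbb Pf\|_{L^\infty}\le Ct^{-k/2-1/p}\|f\|_{L^p},\qquad 1\le p\le\infty,\quad t\le t^\star .
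\end{equation}

We first bound $\phi(t)=\|v(t)\|_{L^\infty}$. Since $|\sigma|\le\alpha M$, the energy inequality bounds $v$ in $\cV_t$. By Ladyzhenskaya's inequality, $\chi(t)=\|v(t)\|_{L^4}$ is bounded in $L^4(0,t)$. By \eqref{oseen},
\[
\phi(t)\le C+C\int_0^t(t-\tau)^{-3/4}\chi\phi\dd\tau .
\]
The Hardy--Littlewood--Sobolev inequality gives $\|\phi\|_{L^8(0,t)}\le C+C'\|\chi\phi\|_{L^{8/3}(0,t)}$. Split the time interval into a bounded number of pieces on which $C'\|\chi\|_{L^4}\le\frac12$. H\"older's inequality and induction over the pieces give $\|\phi\|_{L^8(0,t)}\le C$. Then $\phi(t)\le C+C\int_0^t(t-\tau)^{-1/2}\phi^2\dd\tau\le C$. Thus $\Sigma$ is bounded.

Let $N(t)=\|\nabla v\|_{L^\infty((0,t)\times\T)}$, which is finite because $\cD\subset W^{1,\infty}$. By \eqref{gradS}, $\|\nabla\Sigma\|_{L^r(0,t;L^q)}\le C(Y+N)$. Let $\delta\in(0,1)$. In the formula for $\nabla v$, use \eqref{oseen} with $(k,p)=(2,\infty)$ where $t-\tau>\delta$, and with $(k,p)=(1,q)$ elsewhere. This yields
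\[
N\le C+C\log(1/\delta)+C\delta^\beta(Y+N).
\]
The choice $\delta=(Y+N)^{-1/\beta}$ gives $N\le C\log(Y+N)$, hence $N\le C\log Y$. The second bound now follows from \eqref{maxreg}.
\end{proof}

\subsection{Control of the distance between two particles}

\begin{proposition}\label{prop:key}
Let $0<h\le\min(1,t_0)$, and let two particles satisfy $|\kappa_i|\le1/h$ on $[t_0-h,t_0+h]$. There is a constant $C$, depending only on $M$, such that for $t_0\le t\le t_0+h$,
\[
D(t)\le C\big(h^{-1/2}D(t_0)+\|\kappa_1-\kappa_2\|_{L^2(t_0,t_0+h)}\big).
\]
\end{proposition}

\begin{proof}
Shift time so that $t_0=0$, and put $\varepsilon=D(0)+\int_0^h|\kappa_1-\kappa_2|$. On $[-h,h]$ the drifts $g_i$ are $(M/h)$-Lipschitz in $s$, so all Gronwall factors below depend only on $M$.

\medskip\noindent{\bf Step 1: reduction to a comparison along the retraction.}
For $0\le t\le h$ and $y\in\R$, define
\[
\partial_t\Phi_i=g_i(t,\Phi_i),\qquad \Phi_i(0,y)=y .
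\]
The maps $\Phi_i(t,\cdot)$ are increasing and uniformly bi-Lipschitz, and they fix $0$ because $g_i(t,0)=0$. Let $w=\Phi_2-\Phi_1$ and $\dot w=\partial_tw$, and set
\[
j(t)=\|\partial_y\dot w(t)\|_{L^1(\R)},\qquad J(t)=\int_0^tj,\qquad Z(t)=\|S_2(t,\Phi_2)-S_1(t,\Phi_1)\|_{L^1(\R)} .
\]
Then $\|w\|_{L^\infty}\le\|\partial_yw\|_{L^1}\le J$ and $\|\dot w\|_{L^\infty}\le j$. The identities
\begin{gather*}
\partial_y\dot w=\kappa_2:S_2(t,\Phi_2)\,\partial_y\Phi_2-\kappa_1:S_1(t,\Phi_1)\,\partial_y\Phi_1,\\
(g_2-g_1)(t,\Phi_1)=\dot w+g_2(t,\Phi_1)-g_2(t,\Phi_2)
\end{gather*}
show that $j$ is bounded and that
\begin{equation}\label{j}
j\le M|\kappa_1-\kappa_2|+\frac Ch(Z+J),\qquad \|g_1-g_2\|_{L^\infty}\le j+\frac MhJ .
\end{equation}
We claim that
\begin{equation}\label{claim}
Z(t)\le C\big(\varepsilon+J(t)\big),\qquad 0\le t\le h .
\end{equation}
Granting this, \eqref{j} and Gronwall's lemma give $J\le C\varepsilon$, and then $\|g_1-g_2\|_{L^\infty}\le C(|\kappa_1-\kappa_2|+\varepsilon/h)$. The proposition follows from \eqref{bb}, since $h^{-1/2}\varepsilon\le h^{-1/2}D(0)+\|\kappa_1-\kappa_2\|_{L^2(0,h)}$.

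To prove \eqref{claim}, fix $t\in[0,h]$ and write $J=J(t)$. For $y\in\R$, let $\xi^i$ be the backward diffusion of particle $i$ from $\Phi_i(t,y)$, for $\theta\in[0,t]$, both driven by the same $B$. Continue \emph{both} paths on $[t,t+h]$ with the drift of particle $1$.

\medskip\noindent{\bf Step 2: the gap between the two paths.}
Let $b=\xi^2_t-\xi^1_t$. We show that
\begin{equation}\label{gap}
\sup_{\theta\le t}|\xi^2_\theta-\xi^1_\theta|\le CJ,\qquad \int_\R\E|b|\dd y\le C\sqrt h\,J .
\end{equation}
Write $\tau=t-\theta$ and $B^*=\sup_{\theta\le h}|B_\theta|$, and define $y_\theta$ by $\Phi_1(\tau,y_\theta)=\xi^1_\theta$. The path $\theta\mapsto\Phi_1(\tau,y)$ solves the equation of $\xi^1$ without noise. Hence $|y_\theta-y|\le C_0B^*$, with $C_0=C_0(M)$.

The function $\rho_\theta=\xi^2_\theta-\xi^1_\theta-w(\tau,y)$ is absolutely continuous, with $\rho_0=0$ and $\rho_t=b$. Since $g_1(\tau,\xi^1_\theta)=g_2(\tau,\Phi_2(\tau,y_\theta))-\dot w(\tau,y_\theta)$, we have
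\begin{gather*}
\rho'_\theta=g_2(\tau,\Phi_2(\tau,y_\theta))-g_2(\tau,\xi^2_\theta)+\dot w(\tau,y)-\dot w(\tau,y_\theta),\\
\Phi_2(\tau,y_\theta)-\xi^2_\theta=w(\tau,y_\theta)-w(\tau,y)-\rho_\theta .
\end{gather*}
Both $|w(\tau,y_\theta)-w(\tau,y)|$ and $\int_0^t|\dot w(\tau,y)-\dot w(\tau,y_\theta)|\dd\theta$ are at most
\[
H(y)=\int_0^t\int_{|y'-y|\le C_0B^*}|\partial_y\dot w(\tau',y')|\dd y'\dd\tau' .
\]
Gronwall's lemma gives $|\rho_\theta|\le CH(y)$. Now $H\le J$, $\int_\R H\dd y=2C_0B^*J$ and $\E B^*\le C\sqrt h$. This proves \eqref{gap}.

\medskip\noindent{\bf Step 3: closing the gap.}
Define
\[
\zeta_\theta=\xi^2_\theta\quad(0\le\theta\le t),\qquad \zeta_\theta=\xi^1_\theta+\frac{t+h-\theta}h\,b\quad(t\le\theta\le t+h).
\]
This path is continuous, stays within $CJ$ of $\xi^1$, and ends at the same point as $\xi^1$.

Let $f_i=f^{\Id}_{i,0}$ be the payoff of particle $i$ stopped at time $0$, and let $f=f^{\Id}_{1,-h}$ be the payoff of particle $1$ stopped at time $-h$. By \eqref{rep} and the Markov property at $\theta=t$,
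\[
S_1(t,\Phi_1)=\E f(\xi^1),\qquad S_2(t,\Phi_2)=\E f_2(\xi^2),\qquad \E f_1(\xi^2)=\E f(\xi^2).
\]
Therefore
\begin{equation}\label{three}
S_2(t,\Phi_2)-S_1(t,\Phi_1)=\E\big[f_2(\xi^2)-f_1(\xi^2)\big]+\E\big[f(\xi^2)-f(\zeta)\big]+\E\big[f(\zeta)-f(\xi^1)\big].
\end{equation}
The first term vanishes when $\Phi_2(t,y)\notin I$. By \eqref{ba}, its norm in $L^1(\mathrm dy)$ is at most $C\varepsilon$.

On $[t,t+h]$, the path $\zeta$ solves the same equation as $\xi^2$, from the same point, with the additional drift
\[
\eta_\theta=g_1(t-\theta,\zeta_\theta)-g_1(t-\theta,\xi^1_\theta)-b/h,\qquad |\eta_\theta|\le C|b|/h .
\]
Apply Lemma~\ref{lem:gir} conditionally on $(B_\theta)_{\theta\le t}$. It bounds the second term of \eqref{three} by $Ch^{-1/2}\E|b|$. By \eqref{gap}, the norm of this term in $L^1(\mathrm dy)$ is at most $CJ$.

\medskip\noindent{\bf Step 4: the ends of the chain.}
For a path $z$ on $[0,t+h]$, set $\Theta(z)=0$ if $z$ stays in $I$. Otherwise set
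\[
\Theta(z)=\operatorname{sign}(z_{\theta_*})\,(3-\theta_*/h),
\]
so that $1\le|\Theta(z)|\le3$. This functional has two properties.

First, $z\le z'$ implies $\Theta(z)\le\Theta(z')$. Indeed, if $z$ leaves $I$ upwards, then $z'$ leaves upwards no later. If $z'$ leaves downwards, then $z$ leaves downwards no later. In the remaining case $\Theta(z)\le0\le\Theta(z')$.

Second, two paths with the same endpoint satisfy
\[
|f(z)-f(z')|\le C|\Theta(z)-\Theta(z')| .
\]
If neither leaves $I$, the left side is zero. If both leave on the same side, we use that $\theta\mapsto\cS(R_1(t-\theta,t))$ is $(C/h)$-Lipschitz, by \eqref{Sbounds}. In all other cases $|\Theta(z)-\Theta(z')|\ge1$, while $|f|\le M$.

Let $\xi^\pm$ be the backward diffusions of particle $1$ from $\Phi_1(t,y)\pm\lambda$, driven by $B$, where $\lambda=C_1J$. By \eqref{bilip}, if $C_1=C_1(M)$ is large enough, both $\xi^1$ and $\zeta$ lie between $\xi^-$ and $\xi^+$. Hence
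\[
\E|f(\zeta)-f(\xi^1)|\le C\big(\psi(\Phi_1(t,y)+\lambda)-\psi(\Phi_1(t,y)-\lambda)\big),
\]
where $\psi(s)$ is the expectation of $\Theta$ along the backward diffusion of particle $1$ from $s$. The function $\psi$ is nondecreasing with values in $[-3,3]$, so $\int_\R(\psi(s+\lambda)-\psi(s-\lambda))\dd s\le12\lambda$. The third term of \eqref{three} thus has norm at most $CJ$ in $L^1(\mathrm dy)$. This proves \eqref{claim}.
\end{proof}

\subsection{End of the proof of the global result}

Let $t_1\le1$ be the lifespan given by Section~\ref{sec:local}. On $[0,t_1]$, the function $\Gamma$ is bounded in terms of the data. For $t\ge t_1$ put
\[
\ell(t)=\log Y(t),\qquad h=h(t)=\frac1{A\,\ell(t)} .
\]
Choose $A$ so large that $2h\le t_1$ and, by Proposition~\ref{prop:NS}, $|\nabla v|\le1/h$ on $[0,t]\times\T$. Apply Proposition~\ref{prop:key} with $t_0=t-h$, and then Lemma~\ref{lem:transfer}, whose exponential factor is at most $e$. For $\tau\in[t-h,t]$ we obtain
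\[
\Gamma(\tau)\le Ch^{-1/2}\Gamma(t-h)+C\|\nabla^2v\|_{L^2(t-h,t;L^q)}\le Ch^{-1/2}Y(t-h)+Ch^{\frac12-\frac1r}Y(t),
\]
where the last step uses H\"older's inequality and Proposition~\ref{prop:NS}. The constants do not depend on $A$. Increase $A$ so that the last term is at most $\frac12Y(t)$. Then
\[
Y(t)\le C_2\,\ell(t)^{1/2}\,Y(t-h),
\]
with $C_2$ independent of $Y_0$. Now fix $Y_0$ such that $\log Y_0\ge\max(4,C_2^2)$. Taking logarithms,
\[
\ell(t)-\ell(t-h)\le\log\ell(t).
\]
In particular $\ell(t-h)\ge\frac12\ell(t)$ and $\log\ell(t-h)\ge\frac12\log\ell(t)$. By the mean value theorem,
\[
\log\log\ell(t)-\log\log\ell(t-h)\le\frac{\log\ell(t)}{\ell(t-h)\log\ell(t-h)}\le\frac4{\ell(t)}=4Ah .
\]
Iterate $t\mapsto t-h(t)$. The steps do not shrink, because $\ell$ is nondecreasing, so we reach $[0,t_1)$ after finitely many of them. Adding the inequalities gives
\[
\log\log\ell(t)\le\log\log\ell(t_1)+4At^\star .
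\]
Thus $Y$ is bounded in terms of $t^\star$ and the data. By Proposition~\ref{prop:NS}, so are $\|v\|_{\cX_t}$ and $\|\nabla v\|_{L^\infty}$. Remark~\ref{rem:restart} shows that $t_{\max}>t^\star$. The bounds on $S$ are $|S|\le M$ and \eqref{gradS}. The other properties were proved in Sections~\ref{sec:local} and~\ref{sec:unique}. This completes the proof of Theorem~\ref{th:global}.\qed

\section{Conclusion and open problems}

Only the properties \eqref{Sbounds} of $\cS$ were used. The results therefore hold for any function with these properties, for instance for $G\mapsto\cS(G^{\mathsf T})$, which corresponds to the opposite convention for the deformation gradient.

Proposition~\ref{prop:key} involves neither the space variable nor the boundary condition for $v$. It should thus be useful for the no-slip problem in a bounded domain, which we have not treated. We also do not know whether the factor $h^{-1/2}$, which produces the logarithm in the rate $N\log N$, can be avoided by a better choice of distance between states.

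\end{document}
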